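\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\G}{\mathcal G}
\newcommand{\Aff}{\mathrm{Aff}}
\newcommand{\Diff}{\mathrm{Diff}^1_L(\R^d)}
\newcommand{\ubdim}{\overline{\dim}_B}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Affine gaps and intersections of self-similar sets]{Affine gaps and intersections of self-similar sets:\\ a short proof of the Feng--Huang--Rao theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E,F\subset\R^d$ be self-similar sets such that $E$ satisfies the open set condition and the Hausdorff and similarity dimensions of $F$ agree. Feng, Huang and Rao proved that if $F$ has no affine embedding into $E$, then $\dim_H(E\cap f(F))<\dim_HF$ for every $C^1$ diffeomorphism $f$, uniformly when the condition numbers of the differentials are bounded. We give a short direct proof, which also bounds the upper box dimension. The two limiting procedures of the original proof are replaced by a single inequality about affine maps. We also obtain the application to Cantor $p$-sets and Cantor $q$-sets without harmonic analysis.
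\end{abstract}

\maketitle

\section{Introduction}

Write $\Aff$ for the group of invertible affine maps of $\R^d$. A set $A\subset \R^d$ can be \emph{affinely embedded} into $B\subset\R^d$ if some member of $\Aff$ sends $A$ into $B$. It can be \emph{$C^1$-embedded} into $B$ if some $C^1$ diffeomorphism of $\R^d$ does so.

The purpose of this note is to simplify the proof of the main theorem of Feng, Huang and Rao \cite{FHR}, which links these two notions to the dimension of intersections of self-similar sets. That theorem turns non-embedding results, such as those of \cite{FHR,FX,AHW}, into dimension estimates.

We first fix the terminology. Let $\Phi=\{\phi_i\}_{i=1}^\ell$ and $\Psi=\{\psi_j\}_{j=1}^m$ be finite families of similitudes of $\R^d$, with ratios $\alpha_i\in(0,1)$ and $\beta_j\in(0,1)$ respectively. Their \emph{attractors} are the unique non-empty compact sets $E,F$ with
\[
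E=\bigcup_{i=1}^\ell\phi_i(E),\qquad F=\bigcup_{j=1}^m\psi_j(F);
\]
see \cite{Hut}. As in \cite{FHR}, neither is allowed to be a single point. The \emph{similarity dimension} of $\Psi$ is the number $s>0$ with $\sum_j\beta_j^s=1$. The \emph{open set condition} (OSC) for $\Phi$ asks for a non-empty bounded open set $V$ whose images $\phi_i(V)$ lie in $V$ and are pairwise disjoint.

The \emph{condition number} of an invertible matrix $M$ is $\kappa(M)=\|M\|\,\|M^{-1}\|$, where $\|\cdot\|$ is the Euclidean operator norm. Let $\Diff$ be the set of $C^1$ diffeomorphisms $f$ of $\R^d$ such that the differential of $f^{-1}$ satisfies $\kappa(D_y(f^{-1}))\le L$ at every $y\in E$.

\begin{thm}[{\cite[Theorem 1.1]{FHR}}]\label{thm-main}
Suppose that $\Phi$ satisfies the OSC and that $\dim_HF=s$. Then $F$ has a $C^1$-embedding into $E$ exactly when it has an affine one. If it has none, then $\dim_H(E\cap f(F))<\dim_HF$ for every $C^1$ diffeomorphism $f$ of $\R^d$, and
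\begin{equation}\label{e-main}
\sup_{f\in\Diff}\dim_H(E\cap f(F))<\dim_HF\qquad\text{for every }L>0.
\end{equation}
\end{thm}

The proof in \cite{FHR} starts from an intersection of nearly full dimension and rescales $f^{-1}$ to obtain a sequence of tuples of nonlinear maps. It bounds the length of the tuples, their derivatives and their deviation from affine maps, and passes to a limit in the Hausdorff metric. This yields affine copies of $E$ which cover $F$ up to a finite resolution. A second limit, along which $f$ may vary, is then needed to produce an embedding. Jiang, Li, Li and Wu \cite{JLLW} recently followed the same two-stage scheme to bound the upper box dimension when $E=F\subset\R$. The first assertion of Theorem \ref{thm-main} was extended to graph-directed sets by Deng, Wen and Xi \cite{DWX}, with no separation assumed for the embedded set.

Our proof settles the geometry before $f$ is chosen. We show that the absence of an affine embedding forces a \emph{uniform gap}:
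\[
\max_{z\in F}\dist(z,g(E))\ge c(L)>0
\]
for all $g\in\Aff$ whose linear part has norm greater than $1$ and condition number at most $L$. The constant comes from the minimum of one continuous function on one compact set. A gap of fixed size survives the error in Taylor's formula, so every small piece of $F$ has a subpiece of comparable size that misses $f^{-1}(E)$. Thus the nonlinearity of $f$ costs one triangle inequality, and no limits of maps or of sets are taken. The uniformity in \eqref{e-main} is automatic, since $c(L)$ does not depend on $f$.

Three elementary ingredients are shared with \cite{FHR}, and we prove each where it is used. They are the volume count under the OSC (which goes back at least to \cite{Hut}), the finite form of Baire's argument in Lemma \ref{lem-cover}, and the usual covering estimate for a porous set. The simplification lies in the gap inequality and its use in place of the rescaling argument. Uniform alternatives of a similar kind, for the measure of the intersection of a self-similar set with a copy of itself, were found by Elekes, Keleti and M\'ath\'e \cite{EKM}.

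The chief application in \cite{FHR} concerns \emph{Cantor $p$-sets}. These are the attractors of the systems $\{x/p+a\}_{a\in\mathcal D}$ on $\R$, where $p$ is an integer, $\mathcal D\subsetneq\{0,\dots,p-1\}$ and $\#\mathcal D\ge2$.

\begin{thm}[{\cite[Theorem 1.6]{FHR}}]\label{thm-pq}
Let $A$ be a Cantor $p$-set and $B$ a Cantor $q$-set, where $\log p/\log q\notin\Q$. Then, with $f$ ranging over all $C^1$ diffeomorphisms of $\R$,
\[
\sup_f\dim_H(A\cap f(B))<\min\{\dim_HA,\dim_HB\}.
\]
\end{thm}

For affine $f$, the stronger bound conjectured by Furstenberg \cite{Fur} has since been proved by Shmerkin \cite{Shm} and Wu \cite{Wu}, by much deeper methods. In \cite{FHR}, the non-embedding statement behind Theorem \ref{thm-pq} comes from a result on Pisot ratios, which rests on theorems of Salem--Zygmund, Menshov and Wiener. We observe that for integer bases Kronecker's theorem is enough.

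Section \ref{S-2} contains the complete proof of Theorem \ref{thm-main}, and Section \ref{S-3} that of Theorem \ref{thm-pq}.

\section{Affine gaps and $C^1$-embeddings}\label{S-2}

In this section we prove Theorem \ref{thm-main}. An affine embedding is a $C^1$-embedding, so we assume throughout that $F$ \emph{cannot be affinely embedded into} $E$. We fix an open set $V$ as in the OSC for $\Phi$.

For a word $J=j_1\dots j_n$, put $\psi_J=\psi_{j_1}\circ\dots\circ\psi_{j_n}$ and $\beta_J=\beta_{j_1}\cdots\beta_{j_n}$, and define $\phi_I$ likewise. The sets $\psi_J(F)$ are called \emph{cylinders}. For $g\in\Aff$, let $\|g\|$ and $\kappa(g)$ be the norm and the condition number of its linear part. Composing $g$ on either side with a similitude of ratio $\rho$ multiplies $\|g\|$ by $\rho$ and leaves $\kappa(g)$ unchanged. For sets $X,Y$ we write $\dist(X,Y)=\inf\{|x-y|:x\in X,\ y\in Y\}$.

\begin{lem}\label{lem-cover}
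Finitely many sets $h(E)$, $h\in\Aff$, cannot cover $F$.
\end{lem}

\begin{proof}
Suppose that $F\subset h_1(E)\cup\dots\cup h_k(E)$ with $k$ minimal. Some point of $F$ lies outside the closed set $\bigcup_{i<k}h_i(E)$, and hence so does a small cylinder $\psi_J(F)$ containing that point. Then $h_k^{-1}\circ\psi_J$ sends $F$ into $E$, a contradiction.
\end{proof}

The next proposition is the gap inequality.

\begin{prop}\label{pro-gap}
For each $L\ge1$ there is $c>0$ with the following property. If $g\in\Aff$, $\|g\|>1$ and $\kappa(g)\le L$, then $\dist(z,g(E))\ge c$ for some $z\in F$.
\end{prop}

\begin{proof}
Let $\alpha=\min_i\alpha_i$ and
\[
\G=\{h\in\Aff:\ \alpha\le\|h\|\le1,\ \ \kappa(h)\le L,\ \ \dist(h(E),F)\le1\}.
\]
These conditions are closed, and they bound $\|h\|$, $\|h^{-1}\|$ and $|h(0)|$, so $\G$ is compact. The sets $h(V)$, $h\in\G$, lie in one bounded set and have volume at least $(\alpha/L)^d\operatorname{vol}(V)$. Hence there is an integer $N\ge1$ such that no more than $N$ of them can be pairwise disjoint. The function
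\[
(h_1,\dots,h_N)\longmapsto\max_{z\in F}\ \min_{1\le i\le N}\dist(z,h_i(E))
\]
is continuous on $\G^N$, and it is positive by Lemma \ref{lem-cover}. Let $c\in(0,1]$ be a lower bound for it.

Given $g$, let $\A$ be the set of words $I$ such that $\|g\circ\phi_I\|\le1$ and no proper prefix of $I$ has this property. Every infinite word has exactly one prefix in $\A$. Therefore
\[
g(E)=\bigcup_{I\in\A}g\circ\phi_I(E),
\]
and the sets $g\circ\phi_I(V)$, $I\in\A$, are pairwise disjoint. So $g\circ\phi_I\in\G$ for at most $N$ words $I\in\A$. By the choice of $c$, some $z\in F$ is at distance at least $c$ from all the corresponding sets $g\circ\phi_I(E)$. For any other $I\in\A$, the map $g\circ\phi_I$ still has norm in $[\alpha,1]$ and condition number at most $L$. It must then violate the last condition defining $\G$, which gives $\dist(z,g\circ\phi_I(E))>1\ge c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
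The class $\Diff$ is empty for $L<1$. Fix $L\ge1$ and take $c$ from Proposition \ref{pro-gap}. Replacing $\Psi$ by $\{\psi_J:J\in\{1,\dots,m\}^n\}$ changes neither $F$ nor $s$, so we may assume that $\diam\psi_j(F)<c/2$ for all $j$. Put $\beta=\min_j\beta_j$ and $\Delta=\diam F$. Since $\sum_j\beta_j^s-\beta^s<1$, we can fix $t\in(0,s)$ with
\begin{equation}\label{e-t}
\sum_{j=1}^m\beta_j^t-\beta^t\le1 .
\end{equation}

Now let $f\in\Diff$ and $K=F\cap f^{-1}(E)$. We shall show that the upper box dimension $\ubdim K$ is at most $t$. For $x\in K$ let
\[
P_x(y)=x+(D_xf)^{-1}(y-f(x))
\]
be the affine map tangent to $f^{-1}$ at $f(x)\in E$. Then $\kappa(P_x)\le L$ and
\[
P_x(f(x'))-x'=(D_xf)^{-1}\bigl(f(x')-f(x)-D_xf(x'-x)\bigr).
\]
Since $f$ is a $C^1$ diffeomorphism and $K$ is compact, there is $\delta>0$ such that for all $x\in K$ we have $\|P_x\|>\delta$ and
\begin{equation}\label{e-taylor}
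|P_x(f(x'))-x'|\le\frac{c}{2\Delta}\,|x'-x|\qquad\text{whenever }|x'-x|\le\delta\Delta .
\end{equation}

\smallskip
\noindent\emph{Claim. If $\beta_W\le\delta$, then $\psi_{Wj}(F)\cap K=\emptyset$ for some $j\in\{1,\dots,m\}$.}
\smallskip

We may assume that $\psi_W(F)$ contains a point $x\in K$. The map $g=\psi_W^{-1}\circ P_x$ has $\|g\|>1$ and $\kappa(g)\le L$. Take $z\in F$ as in Proposition \ref{pro-gap}, and choose $j$ with $z\in\psi_j(F)$. If there were a point $x'\in\psi_{Wj}(F)\cap K$, then $f(x')\in E$, $\psi_W^{-1}(x')\in\psi_j(F)$ and $|x'-x|\le\beta_W\Delta$. So \eqref{e-taylor} would give
\[
c\le|g(f(x'))-z|\le\beta_W^{-1}\,|P_x(f(x'))-x'|+|\psi_W^{-1}(x')-z|<\frac c2+\frac c2 .
\]
This proves the claim.

Choose $k$ such that $\beta_W\le\delta$ for all words of length $k$, and let $0<r<\beta^k$. Start with the list of all words of length $k$. As long as the list has a word $W$ with $\beta_W>r$, replace it by those words $Wj$ whose cylinders meet $K$. The listed cylinders always cover $K$. The sum of $\beta_W^t$ over the list is at most $m^k$ at the start, and it never increases, by the claim and \eqref{e-t}. When the process stops, every listed word has $\beta r<\beta_W\le r$. Thus $K$ is covered by at most $m^k(\beta r)^{-t}$ sets of diameter at most $r\Delta$, and $\ubdim K\le t$. As $E\cap f(F)=f(K)$ and $f$ is Lipschitz on bounded sets,
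\begin{equation}\label{e-box}
\dim_H(E\cap f(F))\le\ubdim(E\cap f(F))\le t<s .
\end{equation}

The number $t$ was chosen before $f$, and $s=\dim_HF$, so \eqref{e-main} holds. Since $E$ is compact, every $C^1$ diffeomorphism $f$ lies in $\Diff$ for some $L$. Hence $\dim_H(E\cap f(F))<\dim_HF=\dim_Hf(F)$, and in particular $f(F)\not\subset E$.
\end{proof}

\begin{rem}
The hypothesis $\dim_HF=s$ was used only in the last paragraph. The box dimension bound \eqref{e-box} holds without it. So does the equivalence of the two kinds of embedding, because the claim already shows that $K\ne F$; compare \cite{DWX}.
\end{rem}

\begin{rem}
Let $\mathcal H$ be a closed subset of $\Aff$ which is stable under $h\mapsto h\circ\phi_i$ and $h\mapsto\psi_j^{-1}\circ h$. Instead of excluding all affine embeddings, assume only that $F\not\subset h(E)$ for each $h\in\mathcal H$. The argument above, with $\mathcal H$ in place of $\Aff$, proves \eqref{e-box} for those $f\in\Diff$ whose tangent maps $P_x$, $x\in K$, lie in $\mathcal H$.

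This also replaces the rescaling argument in the proof of \cite[Theorem 1.1]{JLLW}. There $\Phi=\Psi=\{\rho x+a_i\}$ satisfies the OSC on $\R$, $\dim_HE<1$, and $\log|f'(x)|/\log\rho\notin\Q$ for $x\in K$. Let $\mathcal H$ consist of the maps with slope $\rho^n/f'(x)$, where $n\in\Z$ and $x\in K$. By a theorem of Feng and Wang \cite{FW}, the slope $\lambda$ of any affine embedding of such a set $E$ into itself satisfies $\log|\lambda|/\log\rho\in\Q$. So $\mathcal H$ has the required properties, and $\ubdim(E\cap f(E))<\dim_HE$.
\end{rem}

\section{Dense dilations and intersections of Cantor sets}\label{S-3}

In this section we deduce Theorem \ref{thm-pq}. We use Kronecker's theorem in two standard forms.
\begin{itemize}
\item[(a)] If $p,q\ge2$ and $\log p/\log q\notin\Q$, then the numbers $p^nq^{-k}$, with integers $n,k\ge0$, are dense in $(0,\infty)$.
\item[(b)] If $x_1,\dots,x_M\in\R$ are linearly independent over $\Q$, then the points $(ux_1,\dots,ux_M)$, $u>0$, are dense in $\R^M/\Z^M$.
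\end{itemize}
Using (a) to produce many dilates is an idea from \cite{Fur,FHR}. The use of (b) below is the easy case, for uncountable sets, of the dense dilation phenomenon of Glasner \cite{Gla}.

\begin{lem}\label{lem-pq}
Under the hypotheses of Theorem \ref{thm-pq}, $B$ cannot be affinely embedded into $A$.
\end{lem}

\begin{proof}
The set $X=A+\Z$ is closed, has Lebesgue measure zero, and satisfies $pX\subset X$. Choose a positive integer $M$ such that $X$ misses some closed interval of length $3/M$. Suppose that $A$ contains a translate of $B'=\lambda B$, where $\lambda\ne0$. Since $B$ contains a translate of $q^{-k}B$, the set $X$ contains a translate of $p^nq^{-k}B'+\Z$ for all $n,k\ge0$.

Being uncountable, $B'$ contains numbers $x_1,\dots,x_M$ that are linearly independent over $\Q$. By (b) and (a), there is $u=p^nq^{-k}$ with $\dist(ux_j-j/M,\Z)<1/M$ for $1\le j\le M$. Then $uB'+\Z$ meets every closed interval of length $3/M$, and so does each of its translates. This contradicts the choice of $M$.
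\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-pq}]
The systems defining $A$ and $B$ satisfy the OSC, with open sets $(0,p)$ and $(0,q)$. Hence the Hausdorff dimension of each attractor equals the similarity dimension of its system \cite{Hut}. On the line every condition number is $1$. So Lemma \ref{lem-pq} and Theorem \ref{thm-main} with $L=1$ give $\sup_f\dim_H(A\cap f(B))<\dim_HB$. Since $\dim_H(A\cap f(B))=\dim_H(B\cap f^{-1}(A))$, exchanging $A$ and $B$ shows that the supremum is also less than $\dim_HA$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AHW} A. Algom, M. Hochman and M. Wu, New results on embeddings of self-similar sets via renormalization, arXiv:2410.19648.

\bibitem{DWX} J. Deng, Z. Wen and L. Xi, $C^1$-embeddings between graph-directed sets, \emph{Ann. Acad. Sci. Fenn. Math.} 41 (2016), 803--811.

\bibitem{EKM} M. Elekes, T. Keleti and A. M\'ath\'e, Self-similar and self-affine sets: measure of the intersection of two copies, \emph{Ergodic Theory Dynam. Systems} 30 (2010), 399--440.

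\bibitem{FHR} D.-J. Feng, W. Huang and H. Rao, Affine embeddings and intersections of Cantor sets, \emph{J. Math. Pures Appl.} 102 (2014), 1062--1079; arXiv:1406.5318.

\bibitem{FW} D.-J. Feng and Y. Wang, On the structures of generating iterated function systems of Cantor sets, \emph{Adv. Math.} 222 (2009), 1964--1981.

\bibitem{FX} D.-J. Feng and Y. Xiong, Affine embeddings of Cantor sets and dimension of $\alpha\beta$-sets, \emph{Israel J. Math.} 226 (2018), 805--826.

\bibitem{Fur} H. Furstenberg, Intersections of Cantor sets and transversality of semigroups, in \emph{Problems in Analysis}, Princeton Univ. Press, 1970, 41--59.

\bibitem{Gla} S. Glasner, Almost periodic sets and measures on the torus, \emph{Israel J. Math.} 32 (1979), 161--172.

\bibitem{Hut} J. E. Hutchinson, Fractals and self-similarity, \emph{Indiana Univ. Math. J.} 30 (1981), 713--747.

\bibitem{JLLW} L. Jiang, B. Li, R. Li and Y. Wu, Dimension drop for intersections of Cantor sets, arXiv:2607.19813.

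\bibitem{Shm} P. Shmerkin, On Furstenberg's intersection conjecture, self-similar measures, and the $L^q$ norms of convolutions, \emph{Ann. of Math.} 189 (2019), 319--391.

\bibitem{Wu} M. Wu, A proof of Furstenberg's conjecture on the intersections of $\times p$- and $\times q$-invariant sets, \emph{Ann. of Math.} 189 (2019), 707--751.

\end{thebibliography}

\end{document}
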